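\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\piii}{{{\mathbb P}^3}}
\newcommand{\pj}{{{\mathbb P}^1}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\op}{\mathscr{O}_{\mathbb P}}
\newcommand{\os}{\mathscr{O}_{\Sigma}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\scf}{\mathscr{F}}
\newcommand{\sck}{\mathscr{K}}
\newcommand{\scl}{\mathscr{L}}
\newcommand{\sExt}{\mathscr{E}xt}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
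\newcommand{\step}[1]{\vskip2mm\noindent{\bf #1.}\quad}

\begin{document}

\title[Globally generated bundles and multiple lines]{Globally generated vector
bundles on $\piii$ and space curves defined by equations of degree at least 4}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be a globally generated vector bundle on $\piii$ with
$\tH^0(E^\vee)=\tH^1(E^\vee)=0$, and let $d$ be the least integer such that
$E(-c_1+d)$ has a non-zero section. Anghel, Coand\u{a} and Manolache classified
these bundles for $d=3$, $c_1\geq 4$, and found that $\sco(c_1-3)$ splits off
when $c_1\geq 7$. We consider all $d\geq 4$. For $d=4$ we classify the bundles
in the whole non-stable range $c_1\geq 8$: either $\sco(c_1-4)$ splits off or
$E$ is of one of thirteen types, all of which occur. For arbitrary $d$ we prove
a structure theorem in the range $c_1>d^2-2d+2$, and this bound is optimal. As a
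consequence, we determine all the pairs $c_1>d\geq 3$ for which $\sco(c_1-d)$
must split off. There is no such pair with $d\geq 5$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Globally generated vector bundles on projective spaces have been studied, for
$c_1\leq 5$, in a series of papers which includes those of Sierra and Ugaglia
\cite{su} and of Anghel, Coand\u{a} and Manolache \cite{acm1}, \cite{acm3},
\cite{acm4}. In all of them one reduces to the bundles $E$ satisfying
\begin{equation}\tag{$*$}
\tH^0(E^\vee)=\tH^1(E^\vee)=0\, ,
\end{equation}
from which the others arise by factoring out trivial subbundles and adding
trivial summands. Let $E$ be such a bundle on $\piii$. Denote by $a$ the largest
integer with $\tH^0(E(-a))\neq 0$ and put $d=d(E):=c_1-a$. Then $E$ corresponds
to a space curve defined by equations of degree $d$. The rank 2 reflexive
quotient of $E$ by a general trivial subsheaf is non-stable exactly when
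$c_1\geq 2d$.

The bundles with $d\leq 2$ and $c_1>d$ are described in \cite{s}, \cite{su} and
\cite{acm1}. The main theorem of \cite{acm2} settles the case $d=3$,
$c_1\geq 4$: the line bundle $\op(c_1-3)$ is a direct summand of $E$, unless $E$
belongs to an explicit list of bundles with $c_1\in\{4,5,6\}$. Its proof goes
through the monads of all the curves defined by cubic equations. For $d\geq 4$,
the only classification results we know of are those with $c_1\leq 5$ from
\cite{acm1} and \cite{acm3}.

In this paper we replace the curve by a surface $\Sigma$ of degree $d$ on which
it is a Cartier divisor $Z$. The bundle is recovered from an exact sequence
\begin{equation}\label{E:intro}
0\lra E^\vee\lra \op(-a)\oplus\left(\tH^0(\os(Z))\otimes\op\right)
\xrightarrow{(\xi,\,\mathrm{ev})}\os(Z)\lra 0\, ,
\end{equation}
where $\xi$ is a section of $\os(Z)(a)$ vanishing at no base point of $|Z|$.
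This is an elementary transformation, of the kind used by Lazarsfeld \cite{la}
on K3 surfaces. The base scheme of $|Z|$ is the zero scheme of a section of
$E(-a)$, and intersection theory on $\Sigma$ leaves very few possibilities for
it. Our first result deals with $d=4$.

\begin{thm}\label{T:four}
Let $E$ be a globally generated vector bundle on $\piii$ satisfying $(*)$, with
$c_1\geq 8$, $\tH^0(E(-c_1+3))=0$ and $\tH^0(E(-c_1+4))\neq 0$. Then one of the
following holds:
\begin{enumerate}
\item[(i)] $E\simeq\op(c_1-4)\oplus F$, with $F$ globally generated and
$c_1(F)=4$;
\item[(ii)] $E$ is given by \eqref{E:intro}, where $a=c_1-4$, $\Sigma$ is a
normal quartic surface, nonsingular outside a line $L\subset\Sigma$, and
$(c_1,Z,\mathrm{Sing}\,\Sigma)$ is as in the following table.
\end{enumerate}
\[
\begin{array}{c|c|c|c||c|c|c}
\text{\rm type} & c_1 & Z & \mathrm{Sing}\,\Sigma & \mathrm{rk}\,E & c_2 & c_3\\
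\hline
1 & 12 & 4L & \emptyset & 2 & 36 & 0\\
2 & 10 & 3L & \emptyset & 2 & 27 & 0\\
3 & 10 & 4L & A_1 & 2 & 28 & 0\\
4 & 9 & 4L & A_3 & 2 & 24 & 0\\
5 & 9 & 3L+H & \emptyset & 5 & 27 & 27\\
6 & 8 & 2L & \emptyset & 2 & 18 & 0\\
7 & 8 & 3L & A_2 & 2 & 19 & 0\\
8 & 8 & 4L & 2A_1,\ A_3^\ast\ \text{\rm or}\ D_n & 2 & 20 & 0\\
9 & 8 & 5L & A_4^\ast & 2 & 21 & 0\\
10 & 8 & 2L+2L' & \emptyset & 2 & 20 & 0\\
11 & 8 & 3L+2L' & A_2 & 2 & 21 & 0\\
12 & 8 & 2L+Y & \emptyset & 3 & 22 & 16\\
13 & 8 & 3L+(H-L'') & A_1 & 3 & 22 & 14
\end{array}
\]
Here $H$ is a plane section, $L'$ is a line disjoint from $L$, $Y$ is a
nonsingular elliptic quartic disjoint from $L$, and $L''\neq L$ is a line
through the node.

Conversely, for every pair $(\Sigma,Z)$ from the table there are epimorphisms as
in \eqref{E:intro}. Each of them defines a bundle which satisfies the hypotheses
but not {\rm (i)}, provided, for the types $9$ and $11$, that $4H-Z$ is nef. All
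thirteen types occur.
\end{thm}

The symbols for the singular points are explained at the end of the
Introduction. The bundles $F$ from item (i) are listed in \cite{acm1}. The
theorem therefore reduces the classification of globally generated bundles with
$c_1\leq 9$ on $\piii$ to the stable case; in \cite{acm2} this was done for
$c_1\leq 7$. Our second result holds for every $d\geq 4$.

\begin{thm}\label{T:general}
Let $E$ be a globally generated vector bundle on $\piii$ satisfying $(*)$, with
$d=d(E)\geq 4$ and $c_1>d^2-2d+2$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $E\simeq\op(c_1-d)\oplus F$, with $F$ globally generated and
$c_1(F)=d$;
\item[(ii)] $d\geq 5$ and $E$ is an extension
$0\ra\op(c_1-d)\ra E\ra\scf\ra 0$, where $\scf$ is a globally generated
reflexive sheaf with $c_1(\scf)=d$ and $\Ext^i(\scf,\op)=0$, $i=0,1$, such that
$\sExt^1(\scf,\op)$ is the structure sheaf of a non-empty finite scheme;
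\item[(iii)] $c_1=d(d-1)$ and $E$ is an extension
$0\ra\op(d^2-2d)\ra E\ra\sci_Z(d)\ra 0$, where $Z$ is the divisor $dL$ on a
nonsingular surface of degree $d$ containing a line $L$.
\end{enumerate}
For every $\scf$ as in {\rm (ii)} and every $c_1>d^2-2d+2$, the extension classes
with $E$ locally free correspond bijectively to the generators of
$\sExt^1(\scf,\op(c_1-d))$. Case {\rm (ii)} occurs for all $d\geq 5$ and all such
$c_1$, and case {\rm (iii)} for all $d$. For every $d\geq 4$, the conclusion
fails for $c_1=d^2-2d+2$.
\end{thm}

Case (iii) continues the last item of \cite[Thm.~0.1]{acm2}. Case (ii) has no
counterpart there, and it prevents any splitting theorem for $d\geq 5$. We get,
in this way, a complete answer to the question of when the splitting is forced.

\begin{cor}\label{C:pairs}
Let $c_1>d\geq 3$ be integers. The following are equivalent:
\begin{enumerate}
\item[(a)] $\op(c_1-d)$ is a direct summand of every globally generated vector
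bundle $E$ on $\piii$ satisfying $(*)$ with $c_1(E)=c_1$ and $d(E)=d$;
\item[(b)] $d=3$ and $c_1\geq 7$, or $d=4$ and $c_1=11$, or $d=4$ and
$c_1\geq 13$.
\end{enumerate}
\end{cor}

The case $d=3$ of the corollary is due to \cite{acm2}. We do not classify the
bundles with $d=4$ and $c_1\in\{6,7\}$, which belong to the stable range, and we
do not list the sheaves $\scf$ of Theorem~\ref{T:general}(ii).

The surface $\Sigma$ is constructed in Section~\ref{S:surface}. In
Sections~\ref{S:dim0} and \ref{S:dim1} we analyse the zero scheme of a section
of $E(-a)$ according to its dimension. The three statements above are proven in
Section~\ref{S:ggvb}.

\vskip2mm
\noindent
{\bf Notation.}\quad (i) The base field $k$ is algebraically closed, of
characteristic 0, and $S=k[x_0,\ldots,x_3]$. We write $m\scf$ for a direct sum
of $m$ copies of $\scf$.

(ii) On a normal surface $\Sigma$ we use Mumford's rational intersection numbers
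of Weil divisors \cite{mu1}. For two distinct irreducible curves this number is
non-negative, and it is zero only if the curves are disjoint. We denote by
$\pi:\wt\Sigma\ra\Sigma$ the minimal resolution and by $\wt C$ the strict
transform of a curve $C$.

(iii) If a line $L\subset\Sigma$ passes through a rational double point, then
$\wt L$ meets exactly one exceptional curve over that point. The symbol $A_n$
stands for a point of this type where the curve met is an end of the chain, and
$A_3^\ast$, $A_4^\ast$ are used when it is an inner curve. For $D_n$, the curve
met is the end of a longest arm.

(iv) We use the following results of Saint-Donat \cite{sd} (see also
\cite[Ch.~2]{hu}) about a nef divisor $D\not\sim 0$ on a K3 surface.
\begin{enumerate}
\item[(K1)] $|D|$ has no base point, unless $D\sim jC+\Gamma$ with $j\geq 2$,
$C$ a nonsingular elliptic curve, $\Gamma$ a nonsingular rational curve and
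$C\cdot\Gamma=1$. In that case $\Gamma$ is a fixed component.
\item[(K2)] If $|D|$ has no base point then either $D^2>0$ and its general member
is nonsingular and irreducible, of genus $\geq 2$, or $D\sim jC$ with $|C|$ an
elliptic pencil. One has $\tH^1(\sco(D))=0$ if $D^2>0$ or if $D\sim C$.
\end{enumerate}

\section{The associated surface}\label{S:surface}

In the first three sections, $E$ is a globally generated vector bundle of rank
$r$ on $\piii$ with $c_1=a+d$, where $a\geq 1$ and $d\geq 4$, and
$s:\op(a)\ra E$ is a morphism whose zero scheme $W$ has dimension $\leq 1$. In
particular, $r\geq 2$. We put $\scf:=\mathrm{Coker}\,s$. Condition $(*)$ is
assumed only where it is mentioned.

\begin{lemma}\label{L:surface}
The morphism $s$ and $r-1$ general global sections of $E$ define mutually dual
exact sequences
\begin{gather}
0\lra\op(a)\oplus(r-1)\op\lra E\lra\os(N)\lra 0\, ,\label{E:e}\\
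0\lra E^\vee\lra\op(-a)\oplus(r-1)\op\xrightarrow{(\xi,\,\tau)}\os(Z)\lra 0\, .
\label{E:edual}
\end{gather}
Here $\Sigma$ is a surface of degree $d$, $Z$ is an effective Cartier divisor on
it, both are nonsingular outside $W$, and $N=dH-Z$. Moreover:
\begin{enumerate}
\item[(a)] $\os(N)$ is globally generated and restricts to $\sco_W(c_1)$ on $W$;
\item[(b)] the image $V$ of $\tH^0(\tau)$ has base scheme $W$, and $Z$ is a
general member of $|V|$; condition $(*)$ holds if and only if $\tH^0(\tau)$ is
bijective;
\item[(c)] $s$ has a left inverse if and only if $\xi\in S_aV$;
\item[(d)] $Z$ is nonsingular at every isolated point $p$ of $W$ with
$\dim\mathrm{T}_pW\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_1,\ldots,t_{r-1}$ be the general sections, and let $\Sigma$ be defined by
$s\wedge t_1\wedge\cdots\wedge t_{r-1}=0$. Outside $W$, $\scf$ is a globally
generated bundle of rank $r-1$. There, the general morphism $(r-1)\op\ra\scf$
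has corank $\leq 1$, because corank 2 occurs in codimension 4, and its
degeneracy locus is nonsingular. The sections $t_i$ are linearly independent at
every point of $W$, because dependence occurs in codimension 2 and
$\dim W\leq 1$. Hence $(s,t_1,\ldots,t_{r-1})$ has corank $\leq 1$ everywhere,
and its cokernel is a globally generated line bundle $\scl$ on $\Sigma$. Its
restriction to $W$ is the quotient of $E\otimes\sco_W$ by a trivial subbundle,
hence it is $\sco_W(c_1)$.

The cokernel of the dual morphism is $\sExt^1(\scl,\op)\simeq\scl^{-1}(d)$, and
$\mathrm{Coker}\,\tau\simeq\mathrm{Coker}\,s^\vee=\sco_W(-a)$. Let $Z$ be the
divisor of the last component $\tau_{r-1}$ of $\tau$. After a general linear
substitution of the $t_i$, it is a general member of $|V|$, so it is nonsingular
outside $W$ by Bertini's theorem. The last assertion of (b), and (c), follow by
taking cohomology in \eqref{E:edual} and in its twist by $a$.

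Near $p\in W$, complete the $t_i$ to a frame $t_1,\ldots,t_r$ and write
$s=\sum s_it_i$. Then $\Sigma=\{s_r=0\}$ and $\tau_i=-s_i\xi$, so
$Z=\{s_{r-1}=s_r=0\}$. In the situation of (d), the differential of $s$ at $p$
has rank $\geq 2$. It has rank 2 modulo the general vectors
$t_1(p),\ldots,t_{r-2}(p)$, which proves (d).
\end{proof}

\begin{lemma}\label{L:converse}
Let $Z$ be an effective Cartier divisor on a surface $\Sigma$ of degree $d$, such
that $|Z|$ has base points and $|dH-Z|$ has none. Let $a\geq d$ and let
$\xi\in\tH^0(\os(Z+aH))$ vanish at no base point of $|Z|$. Then \eqref{E:intro}
defines a globally generated vector bundle $E$ satisfying $(*)$, with $c_1=a+d$
and $d(E)=d$, and $\op(a)$ is not a direct summand of $E$.
\end{lemma}

\begin{proof}
The kernel in \eqref{E:intro} is locally free because $\os(Z)$ has local
projective dimension 1, and $(*)$ holds by construction. Dualizing, one gets
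\eqref{E:e}, so $E$ is globally generated. Since $\tH^0(\os((d-a)H-Z))=0$, the
space $\tH^0(E(-a))$ has dimension 1, hence $\tH^0(E(-a-1))=0$. Its generator
vanishes at the base points of $|Z|$, so it has no left inverse.
\end{proof}

\section{Zero schemes of dimension at most 0}\label{S:dim0}

\begin{prop}\label{P:ext}
If $\dim W\leq 0$ and $b\geq 3d-3$, then the canonical map
\[
\Ext^1(\scf,\op(b))\lra\tH^0(\sExt^1(\scf,\op(b)))
\]
is bijective. In particular, $s$ has a left inverse if $W=\emptyset$ and
$a\geq 3d-3$.
\end{prop}

\begin{proof}
Using the exact sequence $0\ra(r-1)\op\ra\scf\ra\os(N)\ra 0$, one sees that the
assertion is equivalent to the exactness of
\[
V\otimes\tH^0(\os(b))\lra\tH^0(\os(Z+bH))\lra\tH^0(\sco_W(Z+bH))\lra 0\, .
\]
Let $\sck$ be the kernel of $V\otimes\os\ra\os(Z)$. As $\tH^1(\os(b))=0$, it is
enough to show that $\tH^i(\sck(b))=0$ for $i=1,2$. The Koszul complex
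\[
\textstyle\bigwedge^3V\otimes\os(-2Z)\lra\bigwedge^2V\otimes\os(-Z)\lra\sck\lra 0
\]
is exact outside the finite set $W$. So it suffices that $\os(bH-jZ)$ have no
higher cohomology for $j=1,2$. But
\[
bH-jZ-K_\Sigma\sim jN+\big(b+4-(j+1)d\big)H
\]
is ample, and $\Sigma$ is normal since its singular points are isolated. One
concludes by Serre duality and by the theorem of Mumford \cite{mu2} that the
inverse of an ample line bundle on a normal projective surface has $\tH^1=0$.
\end{proof}

The next lemma, in which $W$ may have dimension 1, is what separates $d=4$ from
$d\geq 5$. Its proof is a local form of Catanese's analysis \cite{ca} of the base
points of a canonical system.

\begin{lemma}\label{L:noisolated}
If $d=4$ and $E$ satisfies $(*)$, then $W$ has no isolated point.
\end{lemma}

\begin{proof}
One has $\omega_Z\simeq\sco_Z(Z)$, and $V=\tH^0(\os(Z))$ surjects onto
$\tH^0(\omega_Z)$ because $\tH^1(\os)=0$. Hence $W$ is the base scheme of
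$\tH^0(\omega_Z)$.

\step{Claim}\emph{A nonsingular point $q$ of a projective Gorenstein curve $X$
is not an isolated base point of $\tH^0(\omega_X)$.}

\vskip2mm\noindent
\emph{Indeed}, if $q$ is a base point then, by Riemann-Roch and duality,
$\sco_X(q)$ has a global section $f$ with a pole at $q$. If the base point is
isolated, some $\sigma\in\tH^0(\omega_X)$ has finite order $j$ at $q$. Then
$f^{j+1}\sigma$ is a global section of $\omega_X(q)$ with a pole at $q$. This is
impossible, since $\h^0(\sco_X(-q))=\h^0(\sco_X)-1$ implies
$\h^0(\omega_X(q))=\h^0(\omega_X)$.

\vskip2mm
Suppose, now, that $p$ is an isolated point of $W$. The curve $Z$ is reduced near
$p$ and, by the Claim, singular at $p$. Let $\fm\subset\sco_Z$ be the ideal sheaf
of $p$. Then $\mathscr{H}om(\fm,\sco_Z)=\mathscr{H}om(\fm,\fm)=\rho_\ast\sco_{Z'}$
for a finite morphism $\rho:Z'\ra Z$ which is an isomorphism outside $p$. Since
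$Z$ is Gorenstein, $\rho_\ast\sco_{Z'}/\sco_Z$ has length 1. By duality, the
equality $\tH^0(\fm\omega_Z)=\tH^0(\omega_Z)$ provides an $f\in\tH^0(\sco_{Z'})$
not belonging to $\sco_{Z,p}$. It is constant on each irreducible component
through $p$, and these constants cannot all be equal.

It follows that $\rho^{-1}(p)$ consists of two points $q_1$, $q_2$, and that $\fm$
is the ideal of $\{q_1,q_2\}$ in $Z'$. The maximal ideal of $\sco_{Z',q_i}$ then
has endomorphism ring $\sco_{Z',q_i}$, so $Z'$ is nonsingular at $q_i$. Thus $p$
is a node of $Z$ and $\rho_\ast\omega_{Z'}=\fm\omega_Z$. By the Claim, some
global section of $\omega_{Z'}$ does not vanish at $q_1$. It does not belong to
$\fm^2\omega_Z$, hence $\dim\mathrm{T}_pW\leq 1$. This contradicts
Lemma~\ref{L:surface}(d).
\end{proof}

\begin{prop}\label{P:split4}
If $d=4$, $a\geq 4$, $E$ satisfies $(*)$ and $\dim W\leq 0$, then $s$ has a left
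inverse.
\end{prop}

\begin{proof}
By Lemma~\ref{L:noisolated}, $W=\emptyset$. So $\Sigma$ is a K3 surface and
$|Z|$, $|N|$ have no base points. By Lemma~\ref{L:surface}(c), it suffices to
prove that
\[
\mu:\tH^0(\os(Z))\otimes\tH^0(\os(a))\lra\tH^0(\os(Z+aH))
\]
is surjective. This is clear if $Z\sim 0$ or $N\sim 0$. Otherwise, since curves
of positive genus have degree $\geq 3$, (K2) shows that $z:=H\cdot Z$ satisfies
$3\leq z\leq 13$.

\step{Case 1}$Z\sim jC$, \emph{with $|C|$ an elliptic pencil}.

\vskip2mm\noindent
By the base point free pencil trick,
\[
\tH^0(\os(C))\otimes\tH^0(\os(aH+iC))\lra\tH^0(\os(aH+(i+1)C))
\]
is surjective when $\tH^1(\os(aH+(i-1)C))=0$. We need this for $0\leq i<j$, and
only $i=0$ requires an argument. The divisor $aH-C\sim(a-4)H+N+(j-1)C$ is nef,
and it has positive square unless $a=4$, $j=1$ and $N^2=0$. In that case $z=8$
and $N\sim j'C'$, with $C'$ elliptic and $j'\leq 2$. If $j'=2$ then
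$C\sim 2(2H-C')$, whereas (K1) and (K2) show that the class of an elliptic pencil
is not divisible. Hence $j'=1$ and the vanishing follows from (K2).

\step{Case 2}$Z^2>0$, \emph{so $Z$ is nonsingular and irreducible, of genus}
$g\geq 2$.

\vskip2mm\noindent
The divisor $aH-Z\sim(a-4)H+N$ has $\tH^1=0$ unless $a=4$ and $N\sim j'C'$, with
$C'$ elliptic and $j'\geq 2$. In that case $Z^2=64-8j'(H\cdot C')>0$ forces
$j'=2$ and $H\cdot C'=3$. Then $C'\sim H-L$ for a line $L$ and $Z\cdot L=4-6<0$,
which is absurd. Therefore $\tH^0(\os(a))$ surjects onto $\tH^0(\sco_Z(a))$.
Restricting to $Z$, we are reduced to the surjectivity of
\[
\tH^0(\omega_Z)\otimes\tH^0(\sco_Z(a))\lra\tH^0(\omega_Z(a))\, .
\]
Green's $\tH^0$-lemma \cite[(4.e.1)]{gr} says that, for line bundles $M$, $A$ on a
nonsingular irreducible curve, with $M$ globally generated,
$\tH^0(M)\otimes\tH^0(A)\ra\tH^0(M\otimes A)$ is surjective if
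$\h^1(A\otimes M^{-1})\leq\h^0(M)-2$. By the Hodge index theorem,
$\omega_Z^{-1}(a)$ has degree $az-Z^2\geq 4z-z^2/4>9$. Clifford's theorem now
gives $\h^1(\omega_Z^{-1}(a))\leq g-2$, as required.
\end{proof}

\section{Zero schemes of dimension 1}\label{S:dim1}

Throughout this section we assume that $\dim W=1$ and $2c_1\geq d^2$. Let $C_i$
be the reduced irreducible curves contained in $W$, let $\delta_i$ be their
degrees, and put $z:=\deg Z\geq 1$. By Lemma~\ref{L:surface}(a),
\begin{equation}\label{E:degrees}
N\cdot C_i=c_1\delta_i\, ,\qquad Z\cdot C_i=-a\delta_i\, ,\qquad
N\cdot H=d^2-z\, .
\end{equation}

\begin{lemma}\label{L:normal}
The surface $\Sigma$ is normal.
\end{lemma}

\begin{proof}
Otherwise it is singular along some $C_i$. The cone over $C_i$ with a general
vertex has degree $\delta_i$, and it cuts on $\Sigma$ an effective cycle
containing $2C_i$. As $N$ is nef, $\delta_i(d^2-z)\geq 2c_1\delta_i$. This
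contradicts $2c_1\geq d^2$.
\end{proof}

Write $Z=\sum m_iC_i+Y$, where $\sum m_iC_i$ is the fixed part of $|V|$ and $Y$
is a general member of its moving part. Put $e:=\sum m_i\delta_i\leq z$.

\begin{lemma}\label{L:inequalities}
One has $a\leq m_i(d-4+2/\delta_i)$ for every $i$, and $(c_1+d)e\leq d^3$.
\end{lemma}

\begin{proof}
One has $K_{\wt\Sigma}=(d-4)\pi^\ast H-B$, with $B$ an effective exceptional
divisor. For an irreducible curve $C\subset\Sigma$ write
$\pi^\ast C=\wt C+C_{\rm exc}$, with $C_{\rm exc}\geq 0$. The adjunction formula
on $\wt\Sigma$ gives
\begin{equation}\label{E:adjunction}
\begin{split}
C^2&=2p_a(\wt C)-2-(d-4)\deg C+(B+C_{\rm exc})\cdot\wt C\\
&\geq -2-(d-4)\deg C\, .
\end{split}
\end{equation}
The first inequality follows, since $a\delta_i=-Z\cdot C_i\leq-m_iC_i^2$. The
second one follows from $0\leq N^2=N\cdot(dH-Z)=d(d^2-z)-c_1e-N\cdot Y$.
\end{proof}

For a line, the correction term in \eqref{E:adjunction} is the degree of the
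so-called different. We need its small values.

\begin{lemma}\label{L:different}
Let $L$ be a line on a normal surface $\Sigma\subset\piii$ of degree $d$. Then
\[
L^2=2-d+\Delta(L)\, ,\qquad (H-L)^2=\Delta(L)\, ,
\]
where $\Delta(L)$ is a sum of positive numbers $\Delta_p$, one for each singular
point $p$ of $\Sigma$ on $L$. If $d=4$ and $\Delta_p\leq 6/5$ then $p$ is a
rational double point from the following table, where the index is the order of
$L$ in the local class group.
\[
\begin{array}{c|c|c|c}
\text{\rm type} & A_{j-1}\ (j\geq 2) & A_3^\ast,\ D_n & A_4^\ast\\ \hline
\Delta_p & 1-1/j & 1 & 6/5\\
\text{\rm index} & j & 2 & 5
\end{array}
\]
\end{lemma}

\begin{proof}
Let $B_p$ and $L_p$ be the parts of $B$ and $L_{\rm exc}$ lying over $p$. By
\eqref{E:adjunction}, the formulae hold with $\Delta_p=(B_p+L_p)\cdot\wt L$.

For a general plane section $H$ through $p$ write $\pi^\ast H=\wt H+D$. The
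divisor $D$ contains the fundamental cycle of $p$, and $H\cdot L=1$ gives
$D\cdot\wt L=1$. Hence $\wt L$ meets a single exceptional curve $\Gamma$ over $p$,
transversally, and $\Gamma$ has coefficient 1 in the fundamental cycle. From
$\wt H^2\geq 0$ one gets $-D^2\leq d$. The intersection form on the exceptional
curves is negative definite, so
\[
1=(D\cdot L_p)^2\leq(-D^2)(-L_p^2)\leq d\,(L_p\cdot\wt L)\, .
\]
In particular, $\Delta_p>0$. If $p$ is not a rational double point then $B_p$ is a
non-zero integral divisor, of degree $\leq 0$ on each exceptional curve. It
therefore contains all the exceptional curves over $p$, and $\Delta_p\geq 1+1/d$.
For $d=4$ this exceeds $6/5$.

If $p$ is a rational double point then $B_p=0$, and the coefficients of $L_p$ form
the column of the inverse Cartan matrix indexed by $\Gamma$. The index is their
least common denominator and $\Delta_p$ is the diagonal entry. This entry is
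$i(n+1-i)/(n+1)$ for the $i$th curve of a chain of length $n$; it is $1$ or $n/4$
for the diagram $D_n$, $4/3$ for $E_6$, and $3/2$ for $E_7$. The table follows.
\end{proof}

\begin{lemma}\label{L:pencil}
Let $L\subset W$ be a line and put $\nu:=N\cdot(H-L)=d^2-z-c_1$. Then one of the
following holds:
\begin{enumerate}
\item[(i)] $\nu\geq d-2$;
\item[(ii)] $\nu=0$, $\Sigma$ is nonsingular along $L$, and there is an integer
$j\leq d$ with $N\sim j(H-L)$ and $c_1=j(d-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general plane through $L$ cuts $\Sigma$ in $L$ and a plane curve $P$ of degree
$d-1$. The line bundle $\sco_P(N)$ is globally generated, of degree $\nu$. If
$\nu>0$ we use Noether's classical argument (cf.\ \cite{ha}). A general section
of $\sco_P(N)$ vanishes on a scheme of length $\nu$, and $\h^0(\sco_P(N))\geq 2$.
By Riemann-Roch, this scheme fails to impose independent conditions on
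$\tH^0(\omega_P)$, that is, on the forms of degree $d-4$. A scheme of length
$\leq d-3$ does impose independent conditions on these forms, so $\nu\geq d-2$.

Assume that $\nu=0$. Since $N^2\geq 0$ and $N\cdot L>0$, the Hodge index theorem
gives $\Delta(L)=(H-L)^2\leq 0$. Hence $\Sigma$ is nonsingular along $L$, and
$|H-L|$ defines a morphism $\Sigma\ra\pj$ with connected fibres. The morphism
defined by $|N|$ contracts these fibres, so $N\sim j(H-L)$ for some $j$.
Intersecting with $L$ one gets $c_1=j(d-1)$, hence $z=d^2-j(d-1)$. If $j>d$ then
$z=1$ and $a=d^2-d-1$, which contradicts Lemma~\ref{L:inequalities}.
\end{proof}

\begin{prop}\label{P:extremal}
If $c_1>d^2-2d+2$, then $c_1=d(d-1)$, $\Sigma$ is nonsingular and $W=Z=dL$ for a
line $L$.
\end{prop}

\begin{proof}
Since $a>(d-1)(d-2)$, Lemma~\ref{L:inequalities} gives $m_i\geq d$. It also gives
$e\leq d$, because $(d^2-d+3)(d+1)>d^3$. So the fixed part of $|V|$ is $dL$, for a
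line $L$. Then $\nu\leq d^2-d-c_1\leq d-3$, and Lemma~\ref{L:pencil}(ii) holds.
From $j(d-1)=c_1>(d-1)^2$ one gets $j=d$, hence $z=d$ and $Y=0$.
\end{proof}

\begin{prop}\label{P:table}
If $d=4$, $c_1\geq 8$ and $E$ satisfies $(*)$, then $(c_1,\Sigma,Z)$ is as in the
table of Theorem~\ref{T:four}.
\end{prop}

\begin{proof}
Lemma~\ref{L:inequalities} gives $e\leq 5$ and $m_i\geq 2\delta_i$. So the $C_i$
are lines, of multiplicity $\geq 2$, and there are at most two of them. If $L$ is
one of them and $m$ is its multiplicity, then \eqref{E:degrees} reads
\begin{equation}\label{E:a}
4\leq a=m\,(2-\Delta(L))-(Z-mL)\cdot L\, .
\end{equation}
Hence $\Delta(L)\leq 2-4/m\leq 6/5$. By Lemma~\ref{L:noisolated}, every singular
point of $\Sigma$ lies on one of these lines, so it is one of those listed in
Lemma~\ref{L:different}. In particular, $\wt\Sigma$ is a K3 surface. Recall that
$|V|=|Z|$, and that $\nu=12-a-z$ is $0$ or at least $2$.

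\step{Case 1}$\nu=0$.

\vskip2mm\noindent
By Lemma~\ref{L:pencil}, $\Sigma$ is nonsingular along $L$, and either $c_1=12$,
$Z\sim 4L$ or $c_1=9$, $Z\sim 3L+H$. Since $L^2=-2$ and $(H+iL)\cdot L<0$ for
$i\geq 1$, one has $|4L|=\{4L\}$ and $|3L+H|=3L+|H|$. So $W$ is supported on $L$
and we get the types 1 and 5.

\step{Case 2}$\nu\geq 2$ \emph{and} $Y=0$.

\vskip2mm\noindent
Suppose, first, that $Z=mL$. Then $a=m(2-\Delta(L))$ and, $Z$ being Cartier, the
index of every singular point divides $m$. We use Lemma~\ref{L:different}.
\begin{itemize}
\item If $m=2$ then $\Delta(L)=0$, which is type 6.
\item If $m=3$ then $\Delta(L)\leq 2/3$. So $\Sigma$ is nonsingular (type 2) or
has one point $A_2$ (type 7).
\item If $m=4$ then $\Delta(L)\leq 1$, and $\Delta(L)\neq 0$ because $\nu\neq 0$.
The values $1/2$, $3/4$ and $1$ give the types 3, 4 and 8.
\item If $m=5$ then $c_1=8$ by Lemma~\ref{L:inequalities}, so $\Delta(L)=6/5$.
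Each $\Delta_p$ is $4/5$ or $6/5$, which leaves type 9.
\end{itemize}
If there are two lines, one of them, say $L'$, has multiplicity 2. Applying
\eqref{E:a} to $L'$, one finds that $a=4$, $\Delta(L')=0$, and $L'$ is disjoint
from the other line $L$. The latter has multiplicity 2 or 3, and the above
discussion applies to it with $a=4$. We get the types 10 and 11.

\step{Case 3}$\nu\geq 2$ \emph{and} $Y\neq 0$.

\vskip2mm\noindent
Here $z\leq 10-a\leq 6$. The curve $\wt Y$ is a general member of the moving part
of $|\pi^\ast Z|$. By (K1) and (K2), every component of $Y$ has positive geometric
genus, hence degree $\geq 3$. Consequently $Z=mL+Y$ with $m\in\{2,3\}$, and $Y$ is
an irreducible plane cubic, a plane quartic or a nonsingular elliptic quartic. In
the first of these cases $Y\sim H-L''$ for a line $L''\subset\Sigma$.

If $m=2$ then, by \eqref{E:a}, $a=4$, $\Sigma$ is nonsingular and $Y\cdot L=0$. So
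$Y$ is not a plane quartic. If it were a cubic, one would have $L\cdot L''=1$ and
$N\cdot L''=4-2-3<0$. This leaves type 12.

If $m=3$ then $Y\sim H-L''$, $z=6$ and $a=4$. One has $L''\neq L$, since $3L$ is
not contained in the fixed part of $|2L+H|$. Now \eqref{E:a} becomes
$L\cdot L''=3\Delta(L)-1$. As $\Delta(L)\leq 2/3$, the surface has exactly one
singular point, of type $A_1$ or $A_2$. For $A_2$ one gets $L\cdot L''=1$ and
\[
N\cdot L''=(3H-3L+L'')\cdot L''=-2+\Delta(L'')<0\, ,
\]
which is impossible. So the singular point is a node and $L\cdot L''=1/2$. This is
not an integer, hence $L''$ passes through the node, and we get type 13.
\end{proof}

\section{Globally generated vector bundles}\label{S:ggvb}

We first record some examples. Those of rank 2 come from a well-known
construction, used for $d=3$ in \cite[Sect.~3]{acm2}.

\begin{remark}\label{R:examples}
(a) Let $a\geq 1$ and let $Z$ be a locally complete intersection curve such that
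$\sci_Z(d)$ is globally generated, $\omega_Z\simeq\sco_Z(d-a-4)$, and
$\tH^0(\sco_Z(-a))=\tH^0(\sci_Z(d-a-1))=0$. Serre's construction gives an
extension
\[
0\lra\op(a)\lra E\lra\sci_Z(d)\lra 0
\]
with $E$ a globally generated rank 2 bundle and $d(E)=d$. It satisfies $(*)$
because $E^\vee\simeq E(-a-d)$. It is not $\op(a)\oplus\op(d)$, since $E(-a)$ has
a section whose zero scheme is a curve.

(b) Let $Z=mL$ be a multiple of a line on a surface of degree $n\geq 3$ which is
nonsingular along $L$. Then $\sco_Z$ has a filtration with quotients
$\sco_L(i(n-2))$, $0\leq i<m$. These have $\tH^1=0$, so a line bundle on $Z$ is
determined by its degree on $L$. It follows that
\[
\omega_Z\simeq\sco_Z(n-4-m(n-2))\, ,\qquad
\tH^0(\sco_Z(-b))=0\ \text{ for }\ b>(m-1)(n-2)\, .
\]
The ideal $\sci_Z$ is generated by $\sci_L^m$ and by the equation of the surface.
So, for $n=d$ and $2\leq m\leq d$, part (a) applies with $a=m(d-2)$. We denote a
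resulting bundle by $E_{d,m}$.

(c) For $a\geq 3$, let $G_a$ be the cokernel of
\[
(x_0^{a-1},x_1,x_2,x_3):\op(1)\lra\op(a)\oplus 3\op(2)\, .
\]
For $d\geq 5$, the bundle $E=G_a\oplus(d-5)\op(1)$ is globally generated,
satisfies $(*)$ and has $c_1=a+d$. The space $\tH^0(E(-a))$ has dimension 1, and
its generator vanishes exactly at the point $(1:0:0:0)$. Hence $d(E)=d$ and
$\op(a)$ is not a direct summand of $E$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:four}]
Put $a=c_1-4$. Since $\tH^0(E(-a-1))=0$, a non-zero section of $E(-a)$ vanishes in
dimension $\leq 1$. The alternative (i)--(ii) follows from
Lemma~\ref{L:surface}, Prop.~\ref{P:split4} and Prop.~\ref{P:table}. By
\eqref{E:e}, $E$ has the Chern classes of $\op(a)\oplus\sci_Z(4)$, that is,
$c_2=4a+z$ and $c_3=az+Z^2$.

Conversely, let $(\Sigma,Z)$ be as in the table and put $N=4H-Z$. By
Lemma~\ref{L:different}, $Z$ is Cartier and has degree $-a$ on $L$ and, if it
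occurs, on $L'$. In view of Lemma~\ref{L:converse}, it remains to prove the
following four claims.

\step{Claim 1}\emph{The base locus of $|Z|$ is $L$, or $L\cup L'$, the number
$\h^0(\os(Z))+1$ is the rank indicated in the table, and $\xi$ exists.}

\vskip2mm\noindent
\emph{Indeed}, write $Z=\Phi+Y$, where $\Phi$ is the displayed combination of $L$
and $L'$, and $Y$ is $0$, $H$, the elliptic quartic or $H-L''$. One has
$(Y+iL)\cdot L<0$ for $i\geq 1$, and similarly for $L'$. So $\Phi$ is the fixed
part of $|Z|$, and $\h^0(\os(Z))=\h^0(\os(Y))$ is $1$, $4$, $2$, $2$,
respectively. The system $|Y|$ has no base point outside $L$. The divisor $Z+aH$
is nef, and it has degree $\geq a$ on every elliptic curve of $\wt\Sigma$. By
(K1) it has no base point. Its degree on the lines of $\Phi$ is 0, so a general
section $\xi$ vanishes nowhere on them.

\step{Claim 2}\emph{If $N$ is nef then $|N|$ has no base point.}

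\vskip2mm\noindent
\emph{Indeed}, suppose that $\pi^\ast N\sim jC+\Gamma$ as in (K1), so that
$N^2=2j-2$. The strict transform $\wt P$ of a general member of $|H-L|$ is an
elliptic curve. If $C\cdot\wt P=0$ then $\wt P\sim C$ and
$\nu:=N\cdot(H-L)=1$. Otherwise $C\cdot\wt P\geq 2$, as $\wt P$ is not rational,
and $\nu\geq 2j>N^2$. Both are excluded, because the pairs $(\nu,N^2)$ of the
thirteen types are, in order,
\begin{gather*}
(0,0),\ (3,22),\ (2,8),\ (3,12),\ (0,0),\ (6,40),\ (5,28),\\
(4,16),\ (3,4),\ (4,16),\ (3,4),\ (2,8),\ (2,6)\, .
\end{gather*}

\step{Claim 3}\emph{$N$ is nef, except possibly for the types $9$ and $11$.}

\vskip2mm\noindent
\emph{Indeed}, $H-L$ and $H-L'$ are nef, and so is $2H-Y$ for the elliptic
quartic $Y$. If $Z=mL$ with $m\leq 4$ then $N=(4-m)H+m(H-L)$. For the types 5, 10
and 12, $N$ is $3(H-L)$, $2(H-L)+2(H-L')$ and $2(H-L)+(2H-Y)$, respectively. For
type 13, $N=3(H-L)+L''$ and $N\cdot L''=0$.

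\step{Claim 4}\emph{For each type there is a pair $(\Sigma,Z)$ with $N$ nef.}

\vskip2mm\noindent
\emph{Indeed}, the nonsingular curves $L$, $L\cup L'$ and $L\cup Y$ are cut out by
cubics, so they lie on nonsingular quartics. This settles the types 1, 2, 5, 6, 10
and 12. A general quartic containing two concurrent lines and singular at their
common point has a node there and no other singular point. This gives type 13.

Next, let $L=\{x_2=x_3=0\}$ and let $q(x_2,x_3)$ be a general quartic form.
Consider the surfaces defined by
\begin{gather*}
x_1(x_0^2x_3-x_1^2x_2)+x_0^{4-j}x_2^j+q\qquad(j=2,3,4)\, ,\\
x_0x_1(x_0x_3-x_1x_2)+x_0^2x_2^2+x_1^2x_3^2+q\, ,\\
x_1^2(x_0x_3-x_1x_2)+x_0^2x_2x_3+q\, .
\end{gather*}
By Bertini's theorem they are nonsingular outside $L$. Their singular points on
$L$ can be read from the terms which are linear in $x_2,x_3$. The first one has a
single point $A_{j-1}$ (types 3, 7, 4) and the second one has two nodes (type 8).
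The third one is singular only at $(1:0:0:0)$, where its equation is
\[
(x_2+x_1^2)(x_3-x_1^3)+x_1^5+q=0\, .
\]
If $x_1,x_2,x_3$ have the weights $1,2,3$, the terms of $q$ have weight $>5$. The
two factors vanish on $L$ to the orders 2 and 3, so this is a point $A_4^\ast$.

\vskip2mm
\emph{Type} 9. We deform the last surface so that $N$ becomes nef. By the
Lefschetz principle we may assume that $k=\mathbb C$. The classes of $H$, of
$\wt L$ and of the four exceptional curves span a lattice of rank 6 and
discriminant $-21$. A very general small deformation of $\wt\Sigma$ on which
these classes stay algebraic has Picard number 6 (by the local Torelli theorem,
see \cite[Ch.~6]{hu}). The five rational curves deform with it, and $H$ still maps
it onto a normal quartic, contracting only the four exceptional curves. Since $21$
is square free, the lattice is the whole Picard group. So we may assume that the
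class group of $\Sigma$ is generated by $H$ and $L$. Recall that $L^2=-4/5$.

Suppose that $N\cdot C<0$ for an irreducible curve $C\sim\alpha H-\beta L$. Then
\[
N\cdot C=11\alpha-8\beta<0\, ,\qquad (H-L)\cdot C=3\alpha-\tfrac95\beta\geq 0\, ,
\]
so $\alpha>0$ and $\frac{11}{8}\alpha<\beta\leq\frac53\alpha$. By
\eqref{E:adjunction},
\[
-2\leq C^2=4\alpha^2-2\alpha\beta-\tfrac45\beta^2<-\tfrac{21}{80}\alpha^2\, .
\]
Hence $\alpha\leq 2$, which leaves only $(\alpha,\beta)=(2,3)$. But then
$C^2=-16/5<-2$. So $N$ is nef.

\vskip2mm
\emph{Type} 11. Let $f$, $g$, $h$ be general bihomogeneous forms in
$(x_0,x_1;x_2,x_3)$, of bidegrees $(1,3)$, $(2,1)$, $(1,2)$. They have no common
zero on $\pj\times\pj$. Let $Z$ be the union of the curves defined by the ideals
\[
(g+h)+(x_2,x_3)^3\qquad\text{and}\qquad (f)+(x_0,x_1)^2\, .
\]
These are $3L$ on a cubic and $2L'$ on a quartic, where $L'=\{x_0=x_1=0\}$, each
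surface being nonsingular along its line. By Remark~\ref{R:examples}(b),
$\omega_Z\simeq\sco_Z(-4)$ and $\tH^0(\sco_Z(-4))=0$. The quartics
\[
f\, ,\quad x_2g\, ,\quad x_3g\, ,\quad x_0(g+h)\, ,\quad x_1(g+h)
\]
belong to both ideals, and we check that they generate $\sci_Z(4)$. They have no
common zero outside $L\cup L'$. Near $L$ they generate the ideal
$(g+h,f,x_2h,x_3h)$. On the cubic write, locally, $(x_2,x_3)=t\,(u_2,u_3)$, with
$t$ an equation of $L$. Then $g(x_0,x_1;u)$ vanishes on $L$, so one of
$f(x_0,x_1;u)$, $h(x_0,x_1;u)$ is a unit. Hence $(f,x_2h,x_3h)=(t^3)$ on the
cubic. Near $L'$ the five quartics generate $(f,g,x_0h,x_1h)$, and the same
argument shows that $g$, $x_0h$, $x_1h$ generate the ideal of $2L'$ on $\{f=0\}$.

Remark~\ref{R:examples}(a) now gives a bundle with $c_1=8$, $d=4$ and $W=Z$. By
Prop.~\ref{P:table}, it is of type 11.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
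Put $a=c_1-d$ and let $W$ be the zero scheme of a non-zero section of $E(-a)$. It
has dimension $\leq 1$, and $2c_1\geq d^2$.

If $\dim W=1$, Prop.~\ref{P:extremal} shows that $|V|=\{dL\}$. By $(*)$, $E$ has
rank 2, and (iii) holds. If $\dim W\leq 0$ and $d=4$, then (i) holds by
Prop.~\ref{P:split4}. Assume that $\dim W\leq 0$ and $d\geq 5$. Then
$a>(d-1)(d-2)\geq 3d-3$, so Prop.~\ref{P:ext} gives (i) if $W=\emptyset$. If
$W\neq\emptyset$, the sheaf $\scf$ has homological dimension 1 and is locally free
outside a finite set, hence it is reflexive. One has
$\sExt^1(\scf,\op)\simeq\sco_W$ and $\Ext^i(\scf,\op)\simeq\tH^i(E^\vee)$ for
$i=0,1$. So (ii) holds.

Now let $\scf$ be any sheaf as in (ii). An extension of $\scf$ by $\op(b)$ is
locally free if and only if its class generates $\sExt^1(\scf,\op(b))$. Such
extensions exist for $b\gg 0$, and they are globally generated. Hence
Prop.~\ref{P:ext} applies to $\scf$, and it gives the stated bijection.

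Case (ii) is realized by Remark~\ref{R:examples}(c) and case (iii) by $E_{d,d}$.
Finally, $E_{d,d-1}$ has $c_1=d^2-2d+2$, and the only section of
$E_{d,d-1}(-c_1+d)$, up to scalars, vanishes on a curve. It satisfies none of
(i)--(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:pairs}]
The implication (b)$\Rightarrow$(a) follows from \cite[Thm.~0.1]{acm2} for $d=3$
and from Theorem~\ref{T:four} for $d=4$. For the converse, put $a=c_1-d$.

Let $F_1$ be the twist by 2 of a nullcorrelation bundle, $F_2=E_{3,2}$ and
$F_3=E_{3,3}$. These are indecomposable rank 2 bundles from the list in
\cite{acm2}. For $a\leq 3$ and $d\geq 3$, the bundle
$F_a\oplus(d-3)\mathrm{T}_{\mathbb P}(-1)$ is globally generated, satisfies $(*)$
and has the invariants $c_1$ and $d$. By the Krull-Schmidt theorem, it has no
direct summand of rank 1. For $d=4$ and $a\in\{4,5,6,8\}$, counterexamples to (a)
are provided by Theorem~\ref{T:four}. For $d\geq 5$ and $a\geq 4$, they are
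provided by Remark~\ref{R:examples}(c).
\end{proof}

\end{document}
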